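\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathop{\mathrm{Id}}\nolimits}
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\newcommand{\rank}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ev}[1]{#1_\propto}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Regular-equivalence classes of surface-knot diagrams]{Regular-equivalence classes of surface-knot diagrams and convex integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

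\begin{document}\sloppy

\begin{abstract}
We classify the branch-free diagrams of a surface-knot up to Roseman moves without branch points. Every $2$-knot has exactly two classes, and they are distinguished by an explicit invariant modulo $2$. In higher genus the only other invariant needed is the framing. As an application, a standard surface in $3$-space has an eversion which lifts to an isotopy in $4$-space if and only if its genus is positive.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a \textit{surface-link} we mean a closed surface smoothly embedded in $\R^4$. It is a \textit{surface-knot} if it is connected, and a \textit{$2$-knot} if it is a sphere. Surface-knots are oriented unless we say otherwise. A \textit{diagram} is a generic projection to $\R^3$ together with the relative heights of its sheets. Roseman \cite{R} found seven local moves which connect any two diagrams of isotopic surface-links. Four of them, named $D1$, $D2$, $T1$ and $T2$ in \cite{TT}, involve no branch points. Following Satoh \cite{Satoh}, we call a diagram \textit{regular} if it has no branch points, and we call the relation generated by these four moves and by isotopies of $\R^3$ \textit{regular-equivalence}.

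For classical knots the corresponding relation is completely understood. By Trace's theorem \cite{Trace}, two diagrams of an oriented knot are related by the second and third Reidemeister moves exactly when they have the same writhe and the same rotation number. For surfaces, Satoh \cite{Satoh} used the homology classes of decker curves to distinguish two regular diagrams of a torus, and Oshiro and Tanaka \cite{OT} reproved this with rack colorings. Neither method applies to spheres. Takase and Tanaka \cite[Theorem~3.6]{TT} then associated an \textit{everted} diagram $\ev{D}$ with each regular diagram $D$ of a $2$-knot, and showed that $D$ and $\ev{D}$ are not regular-equivalent although they represent the same knot. Thus a $2$-knot has at least two classes of regular diagrams. All these results are obstructions. To our knowledge, no upper bound for the number of classes was known, even for the trivial $2$-knot.

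Here we prove the two-dimensional counterpart of Trace's theorem, for all closed surfaces, whether or not they are connected or orientable (Theorem~\ref{thm:main}). The writhe is replaced by the framing, which for oriented surfaces amounts to the homology class of the lower decker curves. The rotation number is replaced by an invariant $\eps\in\Z/2\Z$ for each component, given by an explicit formula. In particular, \textit{every $2$-knot has exactly two regular-equivalence classes of regular diagrams}, namely those of $D$ and $\ev{D}$ (Corollary~\ref{cor:spheres}).

For a surface-knot of any genus we describe all the classes in terms of the diffeomorphisms of the surface which are realized by isotopies, and we determine when $D$ and $\ev{D}$ are regular-equivalent (Theorem~\ref{thm:knots}). For trivial surface-knots this gives a complete list (Corollary~\ref{cor:trivial}). The list shows that the theorem of Takase and Tanaka fails in every positive genus, and so does their observation that eversions do not lift to $\R^4$ (Corollary~\ref{cor:eversion}).

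Regular-equivalences are produced by Gromov's convex integration. This leaves an integer obstruction, which we reduce modulo $2$ by means of a certain loop of embeddings. Quadruple points, the tool of \cite{TT}, are used only to find how $\eps$ depends on the parametrization of the surface.

All manifolds and maps are smooth, and $I=[0,1]$. The following notation is used throughout.
\begin{itemize}
\item
$\Sigma=\Sigma_1\amalg\dots\amalg\Sigma_m$ is a closed surface with components $\Sigma_i$.
\item
$\pi\co\R^4\to\R^3$ is the projection along $e=(0,0,0,1)$, and $\bar f=\pi\circ f$.
\item
An embedding $f\co\Sigma\to\R^4$ is \textit{regular} if $\bar f$ is an immersion. A \textit{regular isotopy} is a path of regular embeddings.
\item
A \textit{framing} of an embedding $f$ is a map $v\co\Sigma\to S^3$ such that $v(x)\notin df(T_x\Sigma)$ for all $x$. A \textit{framed isotopy} is a path $(f_t,v_t)$ of framed embeddings. A regular embedding is always given the constant framing $e$.
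\end{itemize}

\section{Convex integration}\label{sec:convex}

A regular isotopy is a framed isotopy with $v_t\equiv e$. In this section we give a condition under which a framed isotopy can be replaced by a regular one.

Let $X\to M$ be a vector bundle and $J^1X$ the space of $1$-jets of its sections. The jets through a given point of $X$ with a given restriction to a given tangent hyperplane of $M$ form an affine space, called a \textit{principal subspace}. A subset $\mathcal{R}\subset J^1X$ is \textit{ample} if, for each principal subspace $\Pi$, every path component of $\mathcal{R}\cap\Pi$ has convex hull $\Pi$. The intersection is allowed to be empty.

\begin{theorem}[{Gromov \cite[\S2.4.3]{Gromov}, see also \cite[\S18.4]{EM}}]\label{thm:gromov}
Let $\mathcal{R}\subset J^1X$ be open and ample. Let $\sigma\co M\to\mathcal{R}$ be a section which, near a closed set $A\subset M$, is the $1$-jet of a section of $X$. Then $X$ has a section $u$ such that $j^1u(M)\subset\mathcal{R}$ and $j^1u=\sigma$ on $A$.
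\end{theorem}

We apply this theorem repeatedly in tubular neighborhoods. This is Gromov's method for directed embeddings (\cite[\S2.4.5]{Gromov}, \cite[\S19.4]{EM}), and we give the details in the relative one-parameter case that we need.

Extend isotopies to all $t\in\R$ so that they are constant for $t\le0$ and for $t\ge1$. We say that an isotopy $f_t$ \textit{avoids} a map $w\co\R^4\times\R\to S^3$ if $w(f_t(x),t)\notin df_t(T_x\Sigma)$ for all $(x,t)$.

\begin{lemma}\label{lem:step}
Let $w,w'\co\R^4\times\R\to S^3$ satisfy $\langle w,w'\rangle>0$ everywhere and agree outside a compact subset of $\R^4\times(0,1)$. If some isotopy from $f_0$ to $f_1$ avoids $w$, then some isotopy from $f_0$ to $f_1$ avoids $w'$.
\end{lemma}

\begin{proof}
Let $f_t$ avoid $w$. Put $M=\Sigma\times\R$, and let $X\to M$ be the plane bundle whose fiber at $(x,t)$ is the orthogonal complement of $df_t(T_x\Sigma)$ in $\R^4$. The map $(x,t,\xi)\mapsto(f_t(x)+\xi,t)$ identifies $M$ with the track of the isotopy in $\R^5=\R^4\times\R$, and identifies an open disk bundle $X'\subset X$ with a neighborhood of the track. Regard $w$ and $w'$ as vector fields on $\R^5$ with zero $t$-component. A $1$-jet through $y\in X'$ is a $3$-plane $P\subset\R^5$ complementary to the fiber. Consider the open set
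\[
\mathcal{R}=\{(y,P)\mid y\in X',\ w'(y)\notin P\}\subset J^1X.
\]

In a local trivialization, $w'(y)=(a,b)\in\R^3\times\R^2$, the plane $P$ is the graph of a linear map $L\co\R^3\to\R^2$, and the condition reads $La\ne b$. Fix $L$ on a hyperplane $H\subset\R^3$. The resulting principal subspace is an affine plane. If $a\in H$, the condition holds on all of this plane or on none of it. If $a\notin H$, it fails at exactly one point. Hence $\mathcal{R}$ is ample.

At each point of $M$, let $R$ be the rotation of $\R^5$ which takes $w$ to $w'$ and fixes the orthogonal complement of their span. Its angle is less than $\pi/2$, so $\langle R\xi,\xi\rangle>0$ for all $\xi\ne0$. Suppose that $\xi\in TM$ and that $R\xi$ lies in the fiber of $X$. Then $R\xi$, and therefore $\xi$, has zero $t$-component. So $\xi\in df_t(T_x\Sigma)$ is orthogonal to $R\xi$, which forces $\xi=0$. Thus $R(TM)$ is complementary to the fiber. It does not contain $w'$, because $TM$ does not contain $w$.

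Consequently $R(TM)$ is a section of $\mathcal{R}$. It equals the $1$-jet of the zero section near $A=\{t\le0\}\cup\{t\ge1\}$. Theorem~\ref{thm:gromov} gives a section $u$ of $X'$ which vanishes on $A$ and has its $1$-jet in $\mathcal{R}$. The maps $x\mapsto f_t(x)+u(x,t)$ are embeddings, and they form the required isotopy.
\end{proof}

Let $(f_t,v_t)$ be a framed isotopy between regular embeddings, so that $v_0=v_1=e$. Its \textit{$i$th degree} is the degree of
\[
v\co\bigl(\Sigma_i\times I,\Sigma_i\times\partial I\bigr)\to(S^3,e),\qquad v(x,t)=v_t(x).
\]
This is an integer if $\Sigma_i$ is orientable (we fix an orientation) and an element of $\Z/2\Z$ otherwise. Degrees add under concatenation. By Hopf's theorem, the $i$th degree vanishes if and only if this map is null-homotopic relative to the boundary.

\begin{lemma}\label{lem:zero}
Two regular embeddings joined by a framed isotopy whose degrees all vanish are regularly isotopic.
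\end{lemma}

\begin{proof}
We may assume that the framed isotopy is stationary near $t=0,1$. Choose a homotopy $v^s$ from $v^0=v$ to $v^1=e$ which equals $e$ near $t=0,1$. In the tubular neighborhood $X'$ above, put
\[
w^s(x,t,\xi)=v^{\,s+(1-s)\chi(|\xi|)}(x,t),
\]
where $\chi$ takes values in $I$, vanishes near $0$, and equals $1$ near the radius of $X'$. Put $w^s=e$ elsewhere. Then $w^1\equiv e$, the given isotopy avoids $w^0$, and all $w^s$ agree outside a compact subset of $\R^4\times(0,1)$. For large $n$, Lemma~\ref{lem:step} applies to each pair $w^{k/n},w^{(k+1)/n}$. After $n$ steps we have an isotopy which avoids $e$, that is, a regular isotopy.
\end{proof}

The integer degrees are not determined by the two ends of the isotopy.

\begin{lemma}\label{lem:loop}
Let $f$ be a regular embedding and $\Sigma_i$ an orientable component. There is a framed isotopy from $f$ to itself whose $i$th degree is $\pm2$ and whose other degrees vanish.
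\end{lemma}

\begin{proof}
Any loop of framed embeddings gives maps $\Sigma_j\times S^1\to S^3$. Their degrees do not change when the loop is conjugated by a path, and for a loop based at $(f,e)$ they are the degrees defined above. So we may first move $(f,e)$ by any framed isotopy. We denote the result by $(f,v)$.

Let $B\subset\R^4$ be the unit ball and $L$ the $x_1x_2$-plane. Take a smooth convex sphere $S\subset\R^3\times\{0\}$ with $S\cap2B=L\cap2B$. Let $n$ be its unit normal field in $\R^3$, chosen to equal $e_3=(0,0,1,0)$ on $S\cap 2B$. Our surface-link is isotopic to the connected sum, along its $i$th component, of a small copy of itself with $S$. Hence we may assume that
\[
f(\Sigma)\setminus\tfrac12B=S\setminus\tfrac12B\subset f(\Sigma_i).
\]
Then $U=f^{-1}(S\setminus\operatorname{Int}B)$ is a disk. Any two framings over a disk are homotopic, so we may also assume that $v=e$ near $U$.

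Let $R_\theta$ be the rotation of $\R^4$ which fixes $L$ and satisfies $R_\theta e=\cos\theta\,e+\sin\theta\,e_3$. For $\theta\in\R/2\pi\Z$ put
\[
(f_\theta,v_\theta)=
\begin{cases}
(f,\ \cos\theta\,e+\sin\theta\,(n\circ f))&\text{on }U,\\
(R_\theta\circ f,\ R_\theta\circ v)&\text{on }\Sigma\setminus U.
\end{cases}
\]
The two formulas agree near $\partial U$. Since $R_\theta$ preserves $B$, this is a loop of framed embeddings.

As a map to $S^3$, the restriction of $v$ to $\Sigma\setminus\operatorname{Int}U$ is homotopic to $e$ relative to $\partial U$. Therefore $(x,\theta)\mapsto v_\theta(x)$ is homotopic to $\Phi\circ(N\times\id)$, where $N\co\Sigma\to S^2$ equals $n\circ f$ on $U$ and $e_3$ elsewhere, and
\[
\Phi\co S^2\times S^1\to S^3,\qquad\Phi(u,\theta)=\cos\theta\,e+\sin\theta\,u.
\]
On $\Sigma_i$ the map $N$ has the degree $\pm1$ of the Gauss map of $S$, and on the other components it is constant. With suitable orientations the Jacobian of $\Phi$ is $\sin^2\theta$. Its integral is $4\pi^2$, twice the volume of $S^3$. So $\deg\Phi=\pm2$, and the lemma follows.
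\end{proof}

Concatenating with these loops and their inverses, and then applying Lemma~\ref{lem:zero}, we obtain the result of this section.

\begin{proposition}\label{prop:even}
Two regular embeddings joined by a framed isotopy whose degrees are all zero modulo $2$ are regularly isotopic.\qed
\end{proposition}

\section{Invariants of regular isotopy}\label{sec:inv}

We define two invariants for connected $\Sigma$. For disconnected $\Sigma$ we apply the definitions to each $f|_{\Sigma_i}$, ignoring the other components, and collect the results.

The first invariant is essentially that of Satoh \cite{Satoh}. For a framed embedding of an oriented surface, define $s(f,v)\in H_1(\Sigma;\Z)$ by
\[
\gamma\cdot s(f,v)=\lk\bigl((f+\delta v)(\gamma),f(\Sigma)\bigr)\qquad\text{for all }\gamma\in H_1(\Sigma;\Z),
\]
where $\delta>0$ is small. For regular $f$ put $s(f)=s(f,e)$. If the curve $f(\gamma)+\delta e$ is raised vertically to infinity, it crosses $f(\Sigma)$ once for each intersection of $\gamma$ with the lower decker curves, that is, with the lower preimages of the double point curves. Hence $s(f)$ is the homology class of these curves, suitably oriented.

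\begin{lemma}\label{lem:satoh}
For oriented $\Sigma$, the assignment $(f,v)\mapsto([f],s(f,v))$ is a bijection from the framed isotopy classes to the pairs consisting of an isotopy class of embeddings and an element of $H_1(\Sigma;\Z)$.
\end{lemma}

\begin{proof}
Linking numbers are constant during a framed isotopy, so the assignment is well defined. The normal bundle of $f$ is trivial. Thus $H^1(\Sigma;\Z)=[\Sigma,S^1]$ acts freely and transitively on the homotopy classes of framings of $f$. Twisting by $u\in H^1(\Sigma;\Z)$ adds $u(\gamma)$ meridians to the push-off of $\gamma$. By Poincar\'e duality, $s(f,\cdot)$ is a bijection from the homotopy classes of framings of $f$ to $H_1(\Sigma;\Z)$. Since a framing can be carried along any isotopy, the lemma follows.
\end{proof}

The second invariant depends on some data on $\Sigma$, which we fix once and for all. If $\Sigma$ is orientable of genus $g$, fix an orientation and a standard system of simple closed curves $a_1,b_1,\dots,a_g,b_g$. If $\Sigma$ is a connected sum of $k$ projective planes, fix disjoint one-sided curves $c_1,\dots,c_k$, one in each summand. Fix a point $p$ off these curves and, in the non-orientable case, a local orientation at $p$. Define a cycle modulo $2$ in $\Sigma\times\Sigma$ by
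\[
Z=\Sigma\times p+p\times\Sigma+\sum_i(a_i\times b_i+b_i\times a_i)+\sum_j c_j\times c_j,
\]
where at least one of the two sums is empty. This is the K\"unneth decomposition of the class of the diagonal $\Delta$. So we can fix a $3$-chain $C$ modulo $2$ with
\[
\partial C=\Delta+Z.
\]

For a regular embedding $f$ put
\[
\Gamma_f=\{(x,y)\in\Sigma\times\Sigma\mid f(y)-f(x)\in\R_{>0}\,e\}.
\]
Suppose that $\bar f$ is a generic immersion and that $\Gamma_f$ misses $Z$. Then $\Gamma_f$ is a closed $1$-manifold disjoint from $\Delta\cup Z$, so the intersection number $C\cdot\Gamma_f\in\Z/2\Z$ is defined.

Where an orientation has been fixed, let $n$ be the positive unit normal of $\bar f$ in $\R^3$, and put $\bar f^+=\bar f+\delta n$ with $\delta>0$ small. For a one-sided curve $c_j$, the image $\bar f(c_j)$ is a knot. Its push-offs in the two normal directions of $\bar f$ together form one closed curve, which we orient parallel to the knot. Let $\lambda_j(f)\in\Z$ be the linking number of this curve with the knot.

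\begin{definition}\label{dfn:eps}
With linking numbers taken in $\R^3$, we define $\eps(f)\in\Z/2\Z$ by
\[
\eps(f)=C\cdot\Gamma_f+\lk\bigl(\bar f(\Sigma),\bar f^+(p)\bigr)
+\sum_i\lk\bigl(\bar f(a_i),\bar f^+(b_i)\bigr)
+\sum_j\Bigl\lfloor\frac{\lambda_j(f)}4\Bigr\rfloor.
\]
\end{definition}

The second term is the parity of the number of sheets met by a generic ray from $\bar f^+(p)$.

\begin{proposition}\label{prop:eps}
The value $\eps(f)$ depends only on the regular isotopy class of $f$. In particular, it extends to all regular embeddings by perturbation.
\end{proposition}

\begin{proof}
Let $f_t$ be a regular isotopy whose ends are generic in the above sense, and put $H(x,y,t)=\bar f_t(x)-\bar f_t(y)$. The $\bar f_t$ form a compact family of immersions. Hence there is a neighborhood $W$ of $\Delta$ such that $H\neq0$ on $(W\setminus\Delta)\times I$, and such that $\bar f_t(x)\ne\bar f^+_t(y)$ for $(x,y)\in W$ and all small $\delta>0$, whenever the right side is defined.

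Perturb $f_t$ relative to its ends so that $0$ is a regular value of $H$ on $(P\setminus\Delta)\times I$, both for $P=\Sigma\times\Sigma$ and for each product surface $P$ occurring in $Z$. Then $G=\bigcup_t\Gamma_{f_t}\times\{t\}$ is a compact surface bounded by $\Gamma_{f_0}$ and $\Gamma_{f_1}$. It misses $\Delta\times I$ and is transverse to each $P\times I$. Its intersection number with $\partial(C\times I)$ vanishes, so
\begin{equation}\label{eq:count}
C\cdot\Gamma_{f_0}+C\cdot\Gamma_{f_1}=\sum_{P\text{ in }Z}\#\bigl(G\cap(P\times I)\bigr)\pmod2.
\end{equation}

Let $(A,B)$ be $(\Sigma,p)$ or $(a_i,b_i)$. If $(x,y,t)$ is a zero of $H$ with $x\ne y$, then exactly one of $(x,y,t)$ and $(y,x,t)$ lies in $G$, because $f_t$ is an embedding. Thus $A\times B$ and $B\times A$ together contribute to \eqref{eq:count} the number of zeros of $H$ on $((A\times B)\setminus\Delta)\times I$. These zeros are non-degenerate. By the choice of $W$, for small $\delta$ they correspond bijectively to the zeros of $\bar f_t(x)-\bar f_t^+(y)$ on $A\times B\times I$. Modulo $2$, their number is therefore the change in $\lk(\bar f_t(A),\bar f_t^+(B))$.

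In the same way, $c_j\times c_j$ contributes the number of crossing changes which the knot $\bar f_t(c_j)$ undergoes. At a crossing change, each of the two strands passes through both push-offs of the other, and the four passages have the same sign. So $\lambda_j$ changes by $\pm4$, and $\lfloor\lambda_j/4\rfloor$ by $\pm1$.

Hence the change in the first term of $\eps$ cancels the change in the others.
\end{proof}

We now recall the construction of \cite[Definition~3.5]{TT}, in a parametrized form.

\begin{definition}\label{dfn:everted}
Take a small ball in $\R^3$ which meets the diagram of $f$ only in the image of a disk $U\subset\Sigma_i$. After a small regular isotopy, we have
\[
f(re^{\sqrt{-1}\theta})=(re^{\sqrt{-1}\theta},0,0)\in\mathbb{C}\times\R\times\R
\]
on $U$ in suitable coordinates, the last of which is the height. Add a small curl to the middle of the arc $r\mapsto(r,0,0)$ by a first Reidemeister move, and spin the new arc in $\theta$. We denote the resulting regular embedding by $\ev{f}$ and call it an \textit{everted} embedding (along $\Sigma_i$). If $D$ is the diagram of $f$, the diagram of $\ev{f}$ is the everted diagram $\ev{D}$.
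\end{definition}

\begin{lemma}\label{lem:everted}
The embeddings $f$ and $\ev{f}$ are framed isotopic. The values $\eps(f),\eps(\ev{f})\in(\Z/2\Z)^m$ differ exactly in the $i$th coordinate.
\end{lemma}

\begin{proof}
Spinning the Reidemeister move gives an isotopy from $f$ to $\ev{f}$ supported in $U$. The framing $e$ is given on the boundary of the $3$-ball $U\times I$, and it extends over this ball because $\pi_2(S^1)=0$.

For the second assertion we may assume that $\Sigma=\Sigma_i$. After an isotopy of $\Sigma$, the disk $U$ misses $p$ and the chosen curves. Then only the first term of $\eps$ can change. The curve $\Gamma_{\ev{f}}$ is the union of $\Gamma_f$ and a circle
\[
\gamma=\{(r_1z,r_2z)\mid |z|=1\}\subset U\times U,
\]
where $r_1\ne r_2$ are the parameters of the crossing of the curl. This circle bounds the disk $\{(r_1z,r_2z)\mid|z|\le1\}$, which misses $Z$ and meets $\Delta$ transversely in one point. Hence $C\cdot\gamma=1$.
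\end{proof}

\section{Quadruple points}\label{sec:quad}

In this section $\Sigma$ is connected. The facts collected here will be needed only for Proposition~\ref{prop:repar}.

For regularly homotopic generic immersions $j,j'\co\Sigma\to\R^3$, all generic regular homotopies between them have the same number of quadruple points modulo $2$, whether or not $\Sigma$ is orientable (Nowik \cite{Nowik}). We write $Q(j,j')$ for this number. For a diffeomorphism $\varphi$ of $\Sigma$ put
\[
\Omega(\varphi)=\rank(\varphi_*-\id)+\eta(\varphi)\in\Z/2\Z,
\]
where the rank is taken on $H_1(\Sigma;\Z/2\Z)$. If $\Sigma$ is orientable of genus $g$, then $\eta(\varphi)$ is $0$ or $g+1$ according as $\varphi$ preserves or reverses orientation. If $\Sigma$ is non-orientable, then $\eta(\varphi)$ is $0$ or $1$ according as the determinant of $\varphi$ on $H_1(\Sigma;\mathbb{Q})$ is positive or negative.

\begin{theorem}[{Nowik \cite{Nowik2}, \cite[Theorem~4.1]{Nowik3}}]\label{thm:nowik}
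If a generic immersion $j\co\Sigma\to\R^3$ is regularly homotopic to $j\circ\varphi$, then $Q(j,j\circ\varphi)=\Omega(\varphi)$.
\end{theorem}

The next lemma is due to Takase and Tanaka, who state it for orientable surfaces.

\begin{lemma}\label{lem:TT}
Let $f$ be a regular embedding with generic projection.
\begin{enumerate}
\item[(i)] The immersions $\bar f$ and $\ev{\bar f}$ are regularly homotopic, and $Q(\bar f,\ev{\bar f})=1$.
\item[(ii)] There is a cobordism from $f(\Sigma)$ to $\ev{f}(\Sigma)$, embedded in $\R^4\times I$, whose projection to $\R^3\times I$ is a generic immersion without quadruple points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\pi_2(SO(3))=0$, Smale's theorem \cite{Smale} lets us undo the spun curl by a regular homotopy which is supported in $U$ and stays in the ball of Definition~\ref{dfn:everted}. No other sheet enters this ball, so the number of quadruple points depends on neither $f$ nor $\Sigma$. For $\Sigma=S^2$ it is odd by \cite[Lemma~2.4]{TT}, which rests on the work of Max and Banchoff \cite{MB}.

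(ii) The construction in part (b) of the proof of \cite[Theorem~3.6]{TT} takes place over the same ball. One compresses $\ev{D}$ along a circle around the spun curl, on the side away from the curl. This splits off a sphere with one double circle. A move $D1$ removes the circle, and the resulting embedded sphere is capped off by a $3$-disk.
\end{proof}

We also need \cite[Proposition~2.5]{TT} for arbitrary $3$-manifolds in place of $S^3$.

\begin{proposition}\label{prop:lift}
Let $M$ be a closed $3$-manifold, possibly non-orientable. A generic immersion $M\to\R^4$ which lifts to an embedding in $\R^4\times\R$ has an even number of quadruple points.
\end{proposition}

\begin{proof}
The cobordism group of immersions of closed $3$-manifolds in $\R^4$ is the stable homotopy group $\pi_4^S(\R P^\infty)$ \cite{Wells}, which has order $2$ \cite{Liulevicius}. The parity of the number of quadruple points is a homomorphism on this group. By Freedman \cite{Freedman}, it is odd on an oriented immersion representing the generator $\nu$ of $\pi_3^S=\pi_4^S(S^1)$. Hence any immersion with an odd number of quadruple points represents $\iota\circ\nu$, where $\iota\co S^1\to\R P^\infty$ is the inclusion. In the mapping cone of $\nu$, the operation $\mathrm{Sq}^4$ is non-zero on the bottom cohomology class. By naturality the same holds in the stable mapping cone of $\iota\circ\nu$.

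Now suppose that an immersion with normal line bundle $\ell$ lifts to an embedding in $\R^5$. The embedding has normal bundle $\ell\oplus\R$. The Pontrjagin--Thom construction then represents the class of the immersion by an actual map $S^5\to S^1\wedge\R P^\infty$. The mapping cone of this map is a space whose bottom class has degree $2$, so $\mathrm{Sq}^4$ vanishes on that class. Therefore the immersion does not represent $\iota\circ\nu$.
\end{proof}

\section{Classification of regular diagrams}\label{sec:main}

We begin with parametrized surfaces.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed surface with $m$ components.
\begin{enumerate}
\item[(i)] Two regular embeddings $f,f'\co\Sigma\to\R^4$ are regularly isotopic if and only if they are framed isotopic and $\eps(f)=\eps(f')$. Each framed isotopy class contains exactly $2^m$ regular isotopy classes. They are obtained from any one of them by everting along the $2^m$ sets of components.
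\item[(ii)] If $\Sigma$ is oriented, then $f\mapsto(s(f),\eps(f))$ is a bijection from the regular isotopy classes in any given isotopy class onto
\[
H_1(\Sigma;\Z)\times(\Z/2\Z)^m.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The Compression Theorem \cite{RS} says that a normal vector field on a closed submanifold of $\R^q\times\R$ of dimension less than $q$ can be made to point vertically upward by an isotopy of the submanifold and the field. Hence every framed isotopy class contains a regular embedding $f$.

For each regular $f'$ in this class, choose a framed isotopy from $f$ to $f'$, and let $d(f')\in(\Z/2\Z)^m$ consist of its degrees modulo $2$. If $d(f')=d(f'')$, then $f'$ and $f''$ are joined by a framed isotopy with even degrees, and so they are regularly isotopic by Proposition~\ref{prop:even}. Thus the framed isotopy class contains at most $2^m$ regular isotopy classes.

By Proposition~\ref{prop:eps}, $\eps$ is a function on the set of these classes. By Lemma~\ref{lem:everted}, it takes all $2^m$ values on the embeddings obtained from $f$ by everting. It is therefore a bijection onto $(\Z/2\Z)^m$. This proves (i), and (ii) follows by Lemma~\ref{lem:satoh}.
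\end{proof}

\begin{remark}\label{rmk:diagram}
The diagrams of regular embeddings $f$ and $f'$ are regular-equivalent if and only if $f'$ is regularly isotopic to $f\circ\varphi$ for some diffeomorphism $\varphi$ of $\Sigma$. For oriented diagrams, $\varphi$ must preserve orientation. Indeed, the four branch-free moves are realized by regular isotopies, and two embeddings with the same diagram are joined, after a reparametrization, by interpolating their heights linearly. Conversely, regularity is an open condition. So a regular isotopy stays regular when it is put in general position, and it then decomposes into Roseman moves \cite{R} without branch points.
\end{remark}

For spheres the invariant takes a simple form. Let $D$ be the diagram of a regular embedding $f$ of $S^2$, and let $p$ be a point off the decker curves. Identify $S^2\setminus\{p\}$ with $\R^2$ by stereographic projection. As a point travels once around a double point circle $\gamma$ of $D$, its lower and upper preimages $x$ and $y$ travel in $\R^2$ without meeting. Let $w(\gamma)$ be the winding number of $y-x$ about the origin. Let $\kappa$ be the number of sheets met by a generic ray leaving $D$ at $\bar f(p)$ on its positive side.

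\begin{corollary}\label{cor:spheres}
The regular diagrams of any $2$-knot form exactly two regular-equivalence classes. If $D$ is in one of them, then $\ev{D}$ is in the other. Two regular diagrams of the knot are regular-equivalent if and only if they have the same value of
\[
\eps(D)=\kappa+\sum_\gamma w(\gamma)\pmod2.
\]
Likewise, an ordered oriented link of $m$ spheres has exactly $2^m$ classes.
\end{corollary}

\begin{proof}
We have $H_1(S^2;\Z)=0$, and every orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity. By Theorem~\ref{thm:main} and Remark~\ref{rmk:diagram}, $\eps$ is therefore a complete invariant of the diagrams, and it takes all values. To compute it, take for $C$ the closure in $S^2\times S^2$ of
\[
\{(x,y)\in\R^2\times\R^2\mid y-x\in\R_{\ge0}\times\{0\}\}.
\]
Its boundary is $\Delta+S^2\times p+p\times S^2$, and $C\cdot\Gamma_f=\sum w(\gamma)$ modulo $2$. The second term of Definition~\ref{dfn:eps} is $\kappa$, and there are no others.
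\end{proof}

In positive genus the parametrization matters. We compute its effect by combining Theorem~\ref{thm:main} with the device, taken from \cite{TT}, of closing up the track of an isotopy.

\begin{proposition}\label{prop:repar}
Let $f$ be a regular embedding of a connected closed surface $\Sigma$, and let $\varphi$ be a diffeomorphism of $\Sigma$ such that $f\circ\varphi$ is framed isotopic to $f$. Then
\[
\eps(f\circ\varphi)=\eps(f)+\Omega(\varphi).
\]
\end{proposition}

\begin{proof}
We may assume that $\bar f$ is generic. Put $k=\eps(f\circ\varphi)+\eps(f)$. Let $h=f$ if $k=0$, and $h=\ev{f}$ if $k=1$. By Lemma~\ref{lem:everted} and Theorem~\ref{thm:main}, there is a regular isotopy from $h$ to $f\circ\varphi$, and we take its projection to be a generic regular homotopy. By Lemma~\ref{lem:TT}(i) and Theorem~\ref{thm:nowik}, the number of its quadruple points is
\[
Q(\bar h,\bar f\circ\varphi)=Q(\bar h,\bar f)+Q(\bar f,\bar f\circ\varphi)=k+\Omega(\varphi)\pmod2.
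\]

The track of this isotopy is a cobordism from $h(\Sigma)$ to $f(\Sigma)$. Follow it by the product cobordism if $k=0$, and by the cobordism of Lemma~\ref{lem:TT}(ii) if $k=1$. Gluing the two ends, we get a closed $3$-manifold embedded in $\R^4\times S^1$. Its projection to $\R^3\times S^1$ is a generic immersion whose quadruple points are exactly those of the regular homotopy. Since $\R^3\times S^1$ embeds in $\R^4$, Proposition~\ref{prop:lift} gives $k+\Omega(\varphi)=0$.
\end{proof}

For a surface-knot $F=f(\Sigma)$, let $\mathcal{E}(F)$ be the group of orientation-preserving diffeomorphisms $\varphi$ of $\Sigma$ such that $f\circ\varphi$ is isotopic to $f$. Each regular diagram $D$ of $F$ is the diagram of a regular embedding $h$ isotopic to $f$. Since $s(h\circ\varphi)=\varphi_*^{-1}s(h)$, the $\mathcal{E}(F)$-orbit of $s(h)$ depends only on the regular-equivalence class of $D$. We denote this orbit by $s(D)$.

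\begin{theorem}\label{thm:knots}
Let $F$ be a surface-knot and $\alpha\in H_1(\Sigma;\Z)$. Consider the regular diagrams $D$ of $F$ for which $s(D)$ is the orbit of $\alpha$.
\begin{enumerate}
\item[(i)] If some $\varphi\in\mathcal{E}(F)$ fixes $\alpha$ and $\varphi_*-\id$ has odd rank on $H_1(\Sigma;\Z/2\Z)$, then these diagrams form exactly one regular-equivalence class. In particular, $\ev{D}$ is regular-equivalent to $D$.
\item[(ii)] Otherwise they form exactly two classes, which are interchanged by $D\mapsto\ev{D}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rmk:diagram}, the regular-equivalence classes of regular diagrams of $F$ are the orbits of $\mathcal{E}(F)$ on the set of regular isotopy classes in $[f]$. Those lying over the orbit of $\alpha$ correspond to the orbits of the stabilizer of $\alpha$ on the regular isotopy classes with $s=\alpha$. By Theorem~\ref{thm:main} there are two such classes, say those of $h$ and $\ev{h}$. If $\varphi$ is in the stabilizer, then $h\circ\varphi$ is framed isotopic to $h$ by Lemma~\ref{lem:satoh}. By Proposition~\ref{prop:repar}, $\varphi$ interchanges the two classes exactly when $\rank(\varphi_*-\id)$ is odd.
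\end{proof}

Now let $F$ be the trivial surface-knot of genus $g\ge1$. Its Rokhlin form $q\co H_1(\Sigma;\Z/2\Z)\to\Z/2\Z$ satisfies $q(x+y)=q(x)+q(y)+x\cdot y$ and has Arf invariant zero. We also apply $q$ to integral classes. By Montesinos \cite{Montesinos} for $g=1$ and Hirose \cite{Hirose} in general, an orientation-preserving diffeomorphism of $F$ extends to an orientation-preserving diffeomorphism of $S^4$ if and only if it preserves $q$. On a ball containing $F$, such an extension is isotopic to the inclusion. Hence $\mathcal{E}(F)$ consists exactly of the orientation-preserving diffeomorphisms which preserve $q$.

Write a non-zero class as $d\alpha$, with $d>0$ and $\alpha$ primitive, and call $(d,q(\alpha))\in\Z_{>0}\times\Z/2\Z$ its \textit{type}. The zero class has type $0$. The type of a regular diagram $D$ is that of any element of $s(D)$.

\begin{corollary}\label{cor:trivial}
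The trivial surface-knot of genus $g\ge1$ has regular diagrams of every type. The diagrams of a given type form one regular-equivalence class, except when $g=1$ and the type is $(d,0)$. In that case they form two.
\end{corollary}

\begin{proof}
Every symplectic automorphism of $H_1(\Sigma;\Z)$ is induced by a diffeomorphism. So $\mathcal{E}(F)$ acts through the full group of symplectic automorphisms preserving $q$.

We first show that its orbits are given by the types. Let $\alpha$ be primitive, and choose $\beta$ with $\alpha\cdot\beta=1$. We can arrange that $q(\beta)=0$, as follows. Suppose that $q(\beta)=1$. If $q(\alpha)=0$, replace $\beta$ by $\beta+\alpha$. If $q(\alpha)=1$, the orthogonal complement of $\langle\alpha,\beta\rangle$ has Arf invariant one, so it contains $\gamma$ with $q(\gamma)=1$, and we replace $\beta$ by $\beta+\gamma$. Now the complement of $\langle\alpha,\beta\rangle$ has Arf invariant zero. Hence it has a symplectic basis $\alpha_2,\beta_2,\dots,\alpha_g,\beta_g$ on whose members $q$ vanishes. Comparing such bases, we see that primitive classes with the same value of $q$ lie in the same orbit. Both values occur, since $q(\alpha+\beta)=q(\alpha)+1$.

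It remains to apply Theorem~\ref{thm:knots}. If $q(c)=1$, the transvection $T_c(x)=x+(x\cdot c)c$ preserves $q$, and $T_c-\id$ has rank one modulo $2$. Any such $T_c$ fixes the zero class. To fix $d\alpha$, take $c=\alpha$ if $q(\alpha)=1$, and $c=\alpha_2+\beta_2$ if $g\ge2$. In all these cases there is one class.

Finally let $g=1$ and $q(\alpha)=0$. The stabilizer of $\alpha$ in $SL(2,\Z)$ consists of the powers $T_\alpha^k$. Such a power preserves $q$ only when $k$ is even, and it is then the identity modulo $2$. So there are two classes.
\end{proof}

\begin{corollary}\label{cor:eversion}
Let $F_g\subset\R^3$ be the standard oriented surface of genus $g$. There is a regular homotopy which carries $F_g$ onto itself with the opposite orientation and lifts to an isotopy in $\R^4$ if and only if $g\ge1$.
\end{corollary}

\begin{proof}
Both orientations of $F_g$ are regular diagrams of the trivial surface-knot. They have no double points, so $s=0$. For $g\ge1$ they are regular-equivalent by Corollary~\ref{cor:trivial}. For $g=0$ their values of $\kappa$ have different parities, and Corollary~\ref{cor:spheres} recovers \cite[Corollary~3.4]{TT}.
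\end{proof}

\begin{remark}
Let $f$ be a regular embedding of a connected non-orientable surface. By Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:repar}, the regular diagrams of the framed surface $f(\Sigma)$ form one class if $f\circ\varphi$ is framed isotopic to $f$ for some $\varphi$ with $\Omega(\varphi)=1$, and two classes otherwise. Lemma~\ref{lem:satoh} uses the orientation, so in this case we do not reduce framed isotopy to isotopy and a homology class.
\end{remark}

\end{document}
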